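# Strict double groupoids model all homotopy types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cegarra, Heredia and Remedios proved that double groupoids satisfying a filling condition model homotopy 2-types. We remove both the filling condition and the truncation: for every $n\ge2$, the category of all strict $n$-fold groupoids has a model structure Quillen equivalent to spaces. We also show that $n$-fold groupoids with a filling condition model $n$-types. Finally, double groupoids with filling condition are exactly the fibrant objects of a second model structure, which is Quillen equivalent to 2-types.

## 1. Introduction

Let $\mathcal G_n$ be the category of small strict $n$-fold groupoids. Write $dG$ for the diagonal of the $n$-fold nerve of $G$, and $L:\mathbf{sSet}\to\mathcal G_n$ for the left adjoint of $d$. A map $f$ is a *weak equivalence* if $df$ is one.

Say that $G$ satisfies the *filling condition* if $dG$ is a Kan complex. For $n=2$, this condition and the weak equivalences between such objects agree with those of [CHR], by [CHR, Theorem 5.1 and Corollary 5.4].

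### Previous results

- Double groupoids with filling condition, localized at the weak equivalences, are equivalent to the homotopy category of 2-types [CHR, Theorem 7.1]. Cegarra [C] has since developed their theory of fibrations.
- Blanc and Paoli [BP] model $n$-types by weakly globular $n$-fold groupoids, using a fundamental $n$-fold groupoid functor. See also [P].
- Fiore and Paoli [FP], extending Thomason [T], give a model structure on $n$-fold *categories* that is Quillen equivalent to spaces. It is transferred along $\mathrm{Ex}^2d$.
- A model structure on double *categories* whose fibrant objects are certain weak double groupoids is Quillen equivalent to 2-groupoids [MSV, Theorem 8.8].

These results either restrict to truncated homotopy types or give up invertibility. Our main theorem does neither.

### New results

**Theorem A.** *Let $n\ge2$. There is a combinatorial model structure on $\mathcal G_n$ with the above weak equivalences, in which $f$ is a fibration if and only if $\mathrm{Ex}^3df$ is a Kan fibration. The adjunction*
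$$L\,\mathrm{sd}^3:\mathbf{sSet}\rightleftarrows\mathcal G_n:\mathrm{Ex}^3d$$
*is a Quillen equivalence, and its unit and counit are weak equivalences at all objects. In particular, the classifying space functor induces an equivalence*
$$\mathrm{Ho}(\text{all double groupoids})\simeq\mathrm{Ho}(\mathbf{Top}).$$
*For $n=2$ the exponent $3$ is optimal: no such model structure exists with $\mathrm{Ex}^r$, $r\le2$, in place of $\mathrm{Ex}^3$.*

Thus double groupoids already model $k$-types for every $k$. The last assertion shows that the Fiore–Paoli structure does not restrict to double groupoids.

The next two theorems each contain the equivalence of homotopy categories of [CHR].

**Theorem B.** *Let $n\ge 2$. The functor $d$ sends $n$-fold groupoids with filling condition to Kan complexes that are $n$-types. It has an explicit inverse $Q$ up to natural zigzags of weak equivalences. Hence these two categories have equivalent localizations, both as categories and as $\infty$-categories.*

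The functor $Q$ turns out to be that of [BP], restricted to $n$-types. What we add is that its values have Kan diagonal, and that it inverts $d$ on all objects with Kan diagonal.

A *2-equivalence* is a map inducing bijections on $\pi_0$, and on $\pi_1$ and $\pi_2$ at all base points (after applying $d$, where appropriate).

**Theorem C.** *There is a left proper combinatorial model structure on $\mathcal G_2$ whose weak equivalences are the 2-equivalences and whose fibrant objects are exactly the double groupoids with filling condition. The adjunction $L\dashv d$ is a Quillen equivalence with the model structure for 2-types on $\mathbf{sSet}$.*

The proof of Theorem A follows Thomason's strategy of subdividing cells to obtain a collar. Our cells are groupoid versions of the rectangle complexes of [BS]. That individual homotopy types can be realized in this way is essentially Dowker's theorem [D].

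The difficulty is to compute pushouts. A square with identity boundary can be conjugated along any edge, so attaching a cell creates new squares arbitrarily far from the attaching region. Sections 4 and 5 control this effect.

## 2. Preliminaries

Fix $n\ge2$. Let $\mathcal S_n$ be the category of $n$-fold simplicial sets, with representables $\Delta[p]$ for $p=(p_1,\dots,p_n)$. A *line in direction $i$* of $Y\in\mathcal S_n$ is a simplicial set obtained by fixing all degrees except the $i$-th. We identify $\mathcal G_n$ with the full subcategory of those $Y$ all of whose lines are nerves of groupoids.

Weak equivalences in $\mathcal S_n$ are defined by the diagonal $d$. We use standard simplicial homotopy theory [GJ, H], in particular the following facts.

- A map that is a weak equivalence on all lines in one direction is a weak equivalence.
- The nerve of the category of elements of $Y$ is weakly equivalent to $dY$.
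- *Cell induction.* Suppose two endofunctors of $\mathbf{sSet}$ preserve colimits and monomorphisms. A natural transformation between them is a weak equivalence if it is so on every $\Delta^m$.

**Colimits.** Let $\Pi_iY$ be obtained by replacing every line in direction $i$ by the nerve of its fundamental groupoid. Maps from $Y$ to an $n$-fold groupoid extend uniquely to $\Pi_iY$. Applying $\Pi_1,\dots,\Pi_n$ cyclically and passing to the colimit gives the reflection $\Pi:\mathcal S_n\to\mathcal G_n$. The subcategory $\mathcal G_n$ is closed under limits, coproducts and filtered colimits, and is locally presentable.

We write $\sqcup_A$ for pushouts in $\mathcal G_n$, and $\cup_A$ for pushouts of (multi)simplicial sets.

If $H\in\mathcal G_n$ and $Y\in\mathcal S_n$, then $H^Y\in\mathcal G_n$. Indeed, for $Y=\Delta[q]$, a line of $H^Y$ in direction $i$ is the groupoid of functors from $[q_i]$ to a limit of lines of $H$. The general case follows by taking limits. Hence $G\times-$ preserves colimits in $\mathcal G_n$.

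Let $\partial_i:\mathcal G_n\to\mathcal G_{n-1}$ be restriction to $p_i=0$. It has a right adjoint $R_i$, where $R_iH$ is $H^{p_i+1}$ in $i$-degree $p_i$. So $\partial_i$ preserves colimits.

**Cubes.** An *object* of $G$ is an element of $G_{0,\dots,0}$, and a *cube* is an element of $G_{1,\dots,1}$. Cubes have $n$ groupoid compositions $\circ_i$. By the Segal conditions, an element of $G_p$ is determined by its restrictions to cubes, and a map in $\mathcal G_n$ that is bijective on cubes is an isomorphism.

Two cubes are *parallel* if their $2n$ corresponding faces agree. Following the terminology of [AN], $G$ is *slim* if parallel cubes are equal.

**Complexes.** A *complex* is a finite simplicial complex, regarded as a simplicial set by ordering its vertices. We write $NP$ for the order complex of a poset $P$. Thus $\mathrm{sd}K$ is the order complex of the poset of nonempty simplices of $K$.

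Let $d_!:\mathbf{sSet}\to\mathcal S_n$ be left adjoint to $d$, so that $L=\Pi d_!$. For a complex $K$, the set $(d_!K)_p$ consists of the tuples of monotone maps $f_i:[p_i]\to\operatorname{vert}K$ such that $\bigcup_i\operatorname{im}f_i$ is a simplex. This is clear when $K$ is a simplex, and follows in general because each tuple has a smallest supporting simplex.

In particular, $d_!$ sends boundary inclusions, and hence all monomorphisms, to monomorphisms. By cell induction, $X\to dd_!X$ is a weak equivalence for every $X$.

## 3. The $n$-fold groupoid of a complex

For a complex $K$, let $(DK)_p$ be the set of tuples of *arbitrary* functions $f_i:[p_i]\to\operatorname{vert}K$ such that
$$\{f_1(k_1),\dots,f_n(k_n)\}\in K\qquad\text{for all }k_1,\dots,k_n.$$
Every line of $DK$ is a disjoint union of indiscrete groupoids, so $DK\in\mathcal G_n$. Elements of $DK$ are determined by their vertices. The construction is functorial for simplicial maps.

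For $\tau\in K$, put $\operatorname{St}\tau=\{\sigma:\sigma\cup\tau\in K\}$.

**Lemma 1.** *If $K$ is a cone or a barycentric subdivision, then the inclusion $d_!K\to DK$ is a weak equivalence and induces an isomorphism $LK\cong DK$.*

*Proof.* We first show that an intersection of one or more stars is empty or a cone. This is clear if $K$ is a cone.

If $K=\mathrm{sd}K'$, such an intersection is $NP$, where $P$ consists of the simplices of $K'$ comparable with every member of some nonempty set $T$ of simplices. Suppose $z\in P$. If some member of $T$ is contained in $z$, let $m$ be the union of all such members. Then $m\in P$. Any $z'\in P$ either contains all those members or is contained in one of them, so it is comparable with $m$. If no member of $T$ is contained in $z$, the dual argument applies to $m=\bigcap T\supseteq z$. In both cases $NP$ is a cone with apex $m$.

Now let $Y^j\subset DK$ consist of the tuples for which $f_{j+1},\dots,f_n$ are monotone and all the sets
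$$\{f_1(k_1),\dots,f_j(k_j)\}\cup\operatorname{im}f_{j+1}\cup\dots\cup\operatorname{im}f_n$$
are simplices. Then $Y^0=d_!K$ and $Y^n=DK$.

A line of $Y^{j-1}$ in direction $j$ splits as a disjoint union according to $(f_i)_{i\ne j}$. Since $n\ge2$, every nonempty summand is an intersection of one or more stars, and so is contractible. The corresponding summand of $Y^j$ is the indiscrete groupoid on the same vertices. Hence $Y^j=\Pi_jY^{j-1}$, and $Y^{j-1}\to Y^j$ is a weak equivalence. ∎

We use the strong collapses of Barmak and Minian [BM]. A vertex $v$ is *dominated* by $v'\ne v$ if $\sigma\cup\{v'\}$ is a simplex whenever $\sigma$ is a simplex containing $v$. Write $K\searrow K_0$ if $K_0$ is obtained from $K$ by successively deleting dominated vertices. We include proofs of two known facts.

**Lemma 2.**

(a) *Let $P_0\subset P$ be finite posets. If each $x\in P$ has a greatest element of $P_0$ below it, then $NP\searrow NP_0$. The dual statement also holds.*

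(b) *If $K\searrow K_0$, then $\mathrm{sd}K\searrow\mathrm{sd}K_0$.*

*Proof.* (a) A minimal element of $P\setminus P_0$ is dominated by the greatest element of $P_0$ below it. Delete it and repeat.

(b) Suppose a single vertex $v$, dominated by $v'$, is deleted. Let $P_1$ be the poset of simplices that omit $v$ or contain $v'$. Each simplex $\sigma$ has a least member of $P_1$ above it, namely $\sigma$ or $\sigma\cup\{v'\}$. Each $\sigma\in P_1$ has a greatest simplex of $K_0$ below it, namely $\sigma\setminus\{v\}$. Apply (a) twice. ∎

**Lemma 3.** *Let $K\searrow K_0$, and let $DK_0\to G$ be any map in $\mathcal G_n$. Then $\iota:G\to G'=G\sqcup_{DK_0}DK$ is a weak equivalence. If $G$ is slim, so is $G'$.*

*Proof.* We may assume that one vertex $v$, dominated by $v'$, is deleted. Let $r:K\to K_0$ be the retraction sending $v$ to $v'$. It induces a retraction $\rho:G'\to G$.

Put $J=D\Delta^1$, whose elements are all tuples of functions $e_i:[p_i]\to\{0,1\}$. Since $\sigma\cup r(\sigma)$ is a simplex for every $\sigma\in K$, there is a map
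$$DK\times J\to DK,\qquad (f,e)\mapsto\big(k\mapsto r^{e_i(k)}f_i(k)\big)_{i}.$$
On $DK_0\times J$ it is the projection. As $-\times J$ preserves pushouts, we obtain $h:G'\times J\to G'$. This map is the identity at the object $(0,\dots,0)$ and is $\iota\rho$ at $(1,\dots,1)$. These two objects are joined by an edge of $dJ$, so $d\iota$ is a homotopy equivalence.

Let $\phi_i$ be the restriction of $h$ to the object $(1,\dots,1,0,\dots,0)$ with $i$ ones. On each line in direction $i$, the functors $\phi_{i-1}$ and $\phi_i$ are naturally isomorphic. They therefore identify the same pairs of parallel cubes. If $G$ is slim, then $\phi_n=\iota\rho$ identifies all parallel pairs. Hence so does $\phi_0=\mathrm{id}$. ∎

## 4. Cubes with trivial boundary

Call $Z\in\mathcal G_n$ *reduced* if every $\partial_iZ$ is terminal. Denote its unique object, and all degeneracies of that object, by $*$.

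**Lemma 4.** *Let $Z$ be reduced, let $V\in\mathcal G_n$ be weakly contractible, and let $v$ be an object of $V$. Any maps $a:V\to H$ and $b:Z\to H$ in $\mathcal G_n$ with $a(v)=b(*)$ extend uniquely to a map $V\times Z\to H$.*

*Proof.* For $x:\Delta[p]\to V$, let $\Phi(x)$ be the set of extensions of $ax$ to $\Delta[p]\times Z$. This defines a presheaf on the category of elements of $V$. Its limit is the set of extensions of $a$ to $V\times Z$.

We claim that all restriction maps of $\Phi$ are bijective. It suffices to treat the maps $\Delta[p']\to\Delta[p]$ that select a vertex $k\in[p_i]$ in one direction $i$ and are identities in the other directions. Indeed, their composites give all vertex inclusions, and two-out-of-three then gives all maps.

A line of $\Delta[p]\times Z$ in direction $i$ is a disjoint union of nerves of categories $[p_i]\times\Gamma$, with $\Gamma$ a group. Functors from $[p_i]$ and from $\{k\}\times\Gamma$ to a groupoid, agreeing at $k$, extend uniquely to $[p_i]\times\Gamma$ by conjugation. By uniqueness, these extensions commute with the operators in the other directions. This proves the claim.

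The category of elements of $V$ is connected and simply connected. Hence $\lim\Phi\to\Phi(v)$ is bijective. ∎

**Lemma 5.** *Let $g:C\to C'$ be a map in $\mathcal G_n$ with $C$ weakly contractible. Suppose each cube of $C'$ is parallel to $g(c)$ for exactly one cube $c$ of $C$. Then $g$ extends to an isomorphism $C\times Z\cong C'$ for some reduced $Z$.*

*Proof.* Choose an object $c_0$ of $C$. Let $Z$ be the fibre of $C'\to\prod_iR_i\partial_iC'$ containing $g(c_0)$. It is reduced, and its cubes are those parallel to the totally degenerate cube at $g(c_0)$. Lemma 4 gives a map $F:C\times Z\to C'$ extending $g$ and the inclusion of $Z$.

For a cube $c$ of $C$, the function $F_c=F(c,-)$ maps the cubes of $Z$ to the set $\operatorname{Par}(gc)$ of cubes parallel to $g(c)$. These sets partition the cubes of $C'$. It therefore suffices to show that each $F_c$ is bijective. This holds for the totally degenerate cube at $c_0$.

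Let $e$ be the $\circ_i$-identity on the $i$-th source of $c$. Then
$$F(c,z)=g(c)\circ_iF(e,z).$$
Composition with $g(c)$ is a bijection $\operatorname{Par}(ge)\to\operatorname{Par}(gc)$. So $F_c$ is bijective if and only if $F_e$ is. The same holds with the target in place of the source.

Apply this in all $n$ directions. We find that $F_c$ is bijective if and only if the same is true for the totally degenerate cube at any chosen vertex of $c$. Since $dC$ is connected, every $F_c$ is bijective. ∎

## 5. Attaching a cell

Let $K_0\subset K$ be a full subcomplex. Call a simplex of $K$ *inner* if all its vertices lie in $K_0$, *outer* if none do, and *mixed* otherwise.

Map $K\to\Delta^1$ by sending the vertices of $K_0$ to $0$ and the others to $1$. Subdividing twice gives a simplicial *height* map from $\mathrm{sd}^2K$ to the path $I$ with vertices $0,1,2,3,4$. A vertex of $\mathrm{sd}^2K$ is a chain of simplices of $K$, and its height is as follows.

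| Types in the chain | inner only | inner and mixed | mixed only | mixed and outer | outer only |
|---|---|---|---|---|---|
| Height | 0 | 1 | 2 | 3 | 4 |

Let $K_{[a,b]}\subset\mathrm{sd}^2K$ be the full subcomplex on the vertices with heights in $[a,b]$. Put
$$A=D\,\mathrm{sd}^2K_0,\quad B=D\,\mathrm{sd}^2K,\quad U=DK_{[0,2]},\quad V=DK_{[1,4]},\quad C=DK_{[1,2]}.$$

An element of any $n$-fold simplicial set over $DI$ has height functions $h_i:[p_i]\to\{0,\dots,4\}$. They satisfy
$$|h_i(k)-h_j(l)|\le1\qquad(i\ne j).\tag{1}$$
Since $n\geq 2$, if one height is $0$ then all heights are at most $2$. Consequently $B=U\cup_CV$, and so also $B=U\sqcup_CV$.

**Proposition 6.** *Let $A\to G$ be any map in $\mathcal G_n$, and let $G'=G\sqcup_AB$.*

(a) *If $G$ is slim, then $G'$ is slim and $G\cup_AB\to G'$ is a weak equivalence.*

(b) *If $C$ and $V$ are weakly contractible, then $G\to G'$ is a weak equivalence.*

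*Proof.* Let $W$ be the poset of inner and mixed simplices. Each member of $W$ has a greatest inner face, because $K_0$ is full. Lemma 2 gives $NW\searrow\mathrm{sd}K_0$, and then
$$K_{[0,2]}=\mathrm{sd}\,NW\searrow\mathrm{sd}^2K_0.$$
Put $U'=G\sqcup_AU$. By Lemma 3, the maps $A\to U$ and $G\to U'$ are weak equivalences, and $U'$ is slim in case (a).

Extend the height map to $U'\to DI$ by sending $G$ to the object $(0,\dots,0)$. Let $C'\subset U'$ be the $n$-fold subgroupoid where all heights are positive. Let $g:C\to C'$ be the canonical map.

*Step 1. Every cube of $C'$ is parallel to $g(c)$ for a unique $c$.*

The $(n-1)$-fold groupoid $\partial_iU$ is a coproduct $U_0\amalg U_+$, according to whether $h_i(0)$ is zero or positive. Moreover $\partial_iA\subset U_0$. Since $\partial_i$ preserves pushouts,
$$\partial_iU'=(\partial_iG\sqcup_{\partial_iA}U_0)\amalg U_+,$$
and $h_i=0$ on the first summand. So $\partial_ig$ is an isomorphism for every $i$.

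The faces of a cube $c'$ of $C'$ therefore come from $C$. Let $f_i(0)$ and $f_i(1)$ be the $i$-th coordinates of its source and target in direction $i$. The vertices of $c'$ are then the objects $(f_1(k_1),\dots,f_n(k_n))$ of $C$. Thus $c=(f_1,\dots,f_n)$ is a cube of $C$. Elements of $C$ are determined by their vertices, so $g(c)$ is parallel to $c'$, and $c$ is unique.

*Step 2. The map $g$ extends to an isomorphism $C\times Z\cong C'$ with $Z$ reduced.*

In case (a), Step 1 and slimness show that $g$ is an isomorphism, and we take $Z$ terminal. In case (b), use Lemma 5. The isomorphism preserves heights, since heights are determined on objects.

*Step 3. The $n$-fold simplicial set*
$$Y=U'\cup_{C\times Z}(V\times Z)$$
*is an $n$-fold groupoid.*

Consider a line in direction $i$. The pushout splits into summands according to the functions $(h_j)_{j\ne i}$. There are three cases.

- One of these functions takes the value $0$. Then the summands of $C\times Z$ and $V\times Z$ are both empty.
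- All these functions are constantly $1$. Then $h_i\le2$ by (1), so the summands of $C\times Z$ and $V\times Z$ coincide.
- All these functions are positive, and one takes a value at least $2$. Then $h_i\ge1$ by (1), so the summands of $C'$ and $U'$ coincide.

In each case the summand of $Y$ is a summand of a line of $U'$ or of $V\times Z$. It is therefore the nerve of a groupoid.

*Step 4. $Y\cong G'$.*

We have $V\times Z=(C\times Z)\sqcup_CV$. This is trivial in case (a). In case (b) it follows by applying Lemma 4 to both $C$ and $V$, with a common base object. By Step 3,
$$Y=U'\sqcup_{C\times Z}(V\times Z)=U'\sqcup_CV=U'\sqcup_UB=G'.$$

In case (b), $C\times Z\to V\times Z$ is an injective weak equivalence. Hence so is $U'\to Y$, which proves (b).

In case (a), $G'=U'\cup_CV=U'\cup_UB$. The map $G\cup_AU\to U'$ is a weak equivalence by two-out-of-three. By the gluing lemma, so is $G\cup_AB\to G'$. Finally, two parallel cubes of $G'$ have the same heights. They both lie in $V$ if all these heights are positive, and both lie in $U'$ otherwise. Since $V$ and $U'$ are slim subobjects of $G'$, the cubes are equal. ∎

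**Lemma 7.** *For $K=\mathrm{sd}\Delta^m$ and $K_0=\mathrm{sd}\Lambda^m_k$, with $m\ge1$, both $C$ and $V$ are weakly contractible.*

*Proof.* Let $M$ and $O$ be the posets of mixed and outer simplices. A chain of height $1$ has a greatest subchain of height at least $2$, consisting of its mixed members. By Lemma 2(a),
$$K_{[1,2]}\searrow K_{[2,2]}=\mathrm{sd}\,NM,\qquad K_{[1,4]}\searrow K_{[2,4]}=\mathrm{sd}\,N(M\cup O).$$
By Lemmas 1 and 3, it suffices to show that the posets $M$ and $M\cup O$ are contractible.

The vertices of $K$ outside $K_0$ are $b=[m]$ and $b'=[m]\setminus\{k\}$. The map $\sigma\mapsto\sigma\cap\{b,b'\}$ deforms $M\cup O$ onto $O$, which has a greatest element. The inequalities
$$\sigma\subset\sigma\cup\{b\}\supset(\sigma\cup\{b\})\setminus\{b'\}$$
deform $M$ onto $\{\tau\cup\{b\}:\tau\in K_0\}$. This is isomorphic to the face poset of the contractible complex $K_0$. ∎

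## 6. Proof of Theorem A

Put $F=L\,\mathrm{sd}^3$ and $R=\mathrm{Ex}^3d$. Since $X\to\mathrm{Ex}X$ is always a weak equivalence, $R$ preserves and reflects weak equivalences.

### Existence

By Kan's transfer theorem [H, Theorem 11.3.2] and local presentability, it suffices to show that transfinite composites of pushouts of the maps $F\Lambda^m_k\to F\Delta^m$ are weak equivalences.

By Lemma 1, these are the maps $A\to B$ for the pairs in Lemma 7. Their pushouts are weak equivalences by Proposition 6(b). Transfinite composites follow because $d$ preserves filtered colimits.

### The Quillen equivalence

We show, by induction on cells, that for every finite simplicial set $X$ the object $FX$ is slim and
$$\theta_X:\mathrm{sd}^3X\to dFX$$
is a weak equivalence. Both statements hold for $X=\emptyset$.

Let $X'=X\cup_{\partial\Delta^m}\Delta^m$, and take $K=\mathrm{sd}\Delta^m$ and $K_0=\mathrm{sd}\,\partial\Delta^m$. Then $FX'=FX\sqcup_AB$ is slim by Proposition 6(a). The map $\theta_{X'}$ factors as
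$$\mathrm{sd}^3X\cup_{\mathrm{sd}^3\partial\Delta^m}\mathrm{sd}^3\Delta^m\longrightarrow dFX\cup_{dA}dB\longrightarrow dFX'.$$
The first map is a weak equivalence by induction, Lemma 1 and the gluing lemma. The second is one by Proposition 6(a).

By filtered colimits, $\theta_X$ is a weak equivalence for every $X$. So is the unit
$$X\to\mathrm{Ex}^3\mathrm{sd}^3X\to RFX.$$
The triangle identity shows that the counit is a weak equivalence too, since $R$ reflects weak equivalences. Hence $F\dashv R$ is a Quillen equivalence.

### Optimality for $n=2$

Suppose the model structure exists with $\mathrm{Ex}^r$, for some $r\le2$. By what we have proved, $\mathrm{Ex}^rd$ induces an equivalence of homotopy categories, so it is a right Quillen equivalence. As it preserves all weak equivalences, $dL\,\mathrm{sd}^rX\simeq X$ for every $X$.

Take $X=\mathrm{sd}^{2-r}(\Delta^2/\partial\Delta^2)$. We obtain $dG\simeq S^2$, where now
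$$G=*\sqcup_AB,\qquad A=D\,\mathrm{sd}^2\partial\Delta^2,\qquad B=D\,\mathrm{sd}^2\Delta^2.$$
Let $Z$ be the reduced double groupoid with group of squares $\mathbb Z$. Then $dZ$ is a $K(\mathbb Z,2)$. We will show that $Z$ is a retract of $G$, contradicting $H^4(S^2)=0$.

Write a square of $B$ as $(v,v';w,w')$. For $\circ_1$, it is an arrow from the edge $(v;w,w')$ to the edge $(v';w,w')$. Let $e(v;w,w')$ be the oriented 1-chain $[w,v]+[v,w']$, where $[v,v]=0$.

Fix a point in the interior of a triangle of $\mathrm{sd}^2\Delta^2$. Let $\omega(v,v';w,w')$ be the winding number about that point of the cycle
$$e(v';w,w')-e(v;w,w').$$
This number is additive for both compositions. It vanishes on $A$, because a closed walk of length at most $4$ in a 12-gon is null-homotopic. So it defines a map $\omega:G\to Z$.

Let $q_j$, for $j\in\mathbb Z/6$, be the vertices of the hexagon $\mathrm{sd}\,\partial\Delta^2$. Let $s_j$ be the edge joining $q_j$ and $q_{j+1}$, and let $t$ be the barycentre of $\Delta^2$. Write $\hat x$ for the join of $x$ with $t$. All these simplices are vertices of $\mathrm{sd}^2\Delta^2$.

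Because $A$ has been collapsed, we can form in $G$ the $\circ_1$-composite
$$(\hat s_j;q_j,q_j)\to(s_j;q_j,q_j)=(s_j;q_j,q_{j+1})\to(\hat s_j;q_j,q_{j+1}).$$
Its source for $\circ_2$ is an identity edge. Composing it in direction $2$ with $(\hat s_j,\hat s_j;t,q_j)$ gives the middle arrow of
$$(\hat q_j;t,q_j)\to(\hat s_j;t,q_j)\to(\hat s_j;t,q_{j+1})\to(\hat q_{j+1};t,q_{j+1}).$$
The outer arrows are squares of $B$.

Composing over all $j$ gives a $\circ_1$-endomorphism $y$ of the edge $u=(\hat q_0;t,q_0)$. The cycles of its constituent squares sum to $-\sum_je(s_j;q_j,q_{j+1})$, which goes once around the boundary. Thus $\omega(y)=\pm1$.

The other two sides of $y$ are loops in the groupoid $\partial_2G=*\sqcup_{\partial_2A}\partial_2B$. This groupoid has trivial vertex groups: each component of $\partial_2B$ is indiscrete and contains at most one component of $\partial_2A$. So these two sides are identities.

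Compose $y$ with the $\circ_2$-inverse of the identity square on $u$. The result is a square $z$ with four identity sides and $\omega(z)=\pm1$. Either $z$ or its inverse defines a section $Z\to G$ of $\omega$. This contradiction completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

**Lemma 8.** *For $G\in\mathcal G_n$ and $m>n$, every horn $\Lambda^m_k\to dG$ has a unique filler. If $dG$ is Kan, it is therefore an $n$-type.*

*Proof.* The horn is a cone, and every nonempty set of at most $n$ elements of $[m]$ is a simplex of it. By Lemma 1,
$$L\Lambda^m_k=D\Lambda^m_k=D\Delta^m=L\Delta^m.$$
This proves the first assertion. In particular, for $m>n$, an $m$-simplex with constant boundary is constant. ∎

Let $X$ be a Kan complex that is an $n$-type. Write $\langle m\rangle$ for the 0-skeleton of $\Delta^m$, and form the joins
$$T_p=\Delta^{p_1}*\dots*\Delta^{p_n}\ \supset\ \Sigma_p=\langle p_1\rangle*\dots*\langle p_n\rangle.$$
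Define
$$(QX)_p=\{\text{maps }T_p\to X\}\big/\text{homotopy relative to }\Sigma_p.$$

For $T\subset T_p$, let $M(T)\subset\operatorname{Map}(T,X)$ be the disjoint union of the fibres of restriction over all vertices of $\operatorname{Map}(T\cap\Sigma_p,X)$. Thus $(QX)_p=\pi_0M(T_p)$.

Each $M(T)$ is a Kan complex, and $M$ takes unions to pullbacks. For $T'\subset T$, the restriction map is a Kan fibration. Indeed, it factors as
$$M(T)\to M\big(T'\cup(T\cap\Sigma_p)\big)\to M(T').$$
The first map is a pullback of a restriction of mapping spaces, and the second is a pullback of a map of discrete sets.

The complex $\Sigma_p$ is $(n-2)$-connected and $T_p$ is contractible. So, up to homotopy, $T_p$ is obtained from $\Sigma_p$ by attaching cells of dimension at least $n$. Since $X$ is an $n$-type, $M(T_p)$ is *homotopy discrete*: its components are contractible. The fibration property also gives:

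$(\ast)$ If $M(T)$, $M(T')$ and $M(T\cap T')$ are homotopy discrete, then so is $M(T\cup T')$, and its $\pi_0$ is the pullback of their sets of components.

**$QX$ is an $n$-fold groupoid.** Let $\Gamma\subset\Delta^{p_i}$ be a spanning tree. Let $T^\Gamma\subset T_p$ be the join with $\Gamma$ as its $i$-th factor. Adding one edge at a time, $(\ast)$ identifies $\pi_0M(T^\Gamma)$ with the set of maps from $\Gamma$ to the relevant line of $QX$.

Since $T^\Gamma$ is contractible and contains $\Sigma_p$, the map $M(T_p)\to M(T^\Gamma)$ is a trivial fibration. So every line has unique extensions from spanning trees. Spines give the Segal condition, and the outer horns of $\Delta^2$ give inverses.

**$dQX$ is Kan and naturally weakly equivalent to $X$.** Put $X^0_p=\operatorname{Hom}(T_p,X)$ and $EX=dX^0$. For a subcomplex $K\subset\Delta^m$, put
$$TK=\bigcup_{\sigma\in K}\sigma*\dots*\sigma\ \subset\ T_{(m,\dots,m)}.$$
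This construction preserves unions and intersections, and $\operatorname{Hom}(K,EX)=\operatorname{Hom}(TK,X)$.

Every $K$ is empty, a simplex, or a union of two proper subcomplexes. Induction using $(\ast)$ shows that $M(TK)$ is homotopy discrete and that
$$\pi_0M(TK)=\operatorname{Hom}(K,dQX).$$
Path lifting for $M(T\Delta^m)\to M(T\partial\Delta^m)$ now shows that $EX\to dQX$ is a trivial fibration.

The same induction shows that the inclusion $K\to TK$ into the first join factor is a weak equivalence. Hence $\Delta^m\cup T\partial\Delta^m\to T\Delta^m$ is anodyne. So restriction to the first factor is a trivial fibration $\pi:EX\to X$.

We have obtained natural trivial fibrations $X\leftarrow EX\to dQX$. In particular, $dQX$ is a retract of the Kan complex $EX$, and is Kan.

**Every map $\varepsilon:X^0\to G$ to an $n$-fold groupoid factors through $QX$.** For $j<n$, put
$$X^j_p=\operatorname{Hom}(\langle p_1\rangle*\dots*\langle p_j\rangle*\Delta^{p_{j+1}}*\dots*\Delta^{p_n},X).$$
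For $1\le j<n$, a line of $X^{j-1}$ in direction $j$ has the form $m\mapsto\operatorname{Hom}(S*\Delta^m*S',X)$, where $S'$ is a nonempty simplex. It splits according to the restriction to $S*S'$.

Each summand is a contractible Kan complex, because $S*\partial\Delta^m*S'\subset S*\Delta^m*S'$ is an inclusion of contractible complexes for all $m\ge0$. Hence $X^j=\Pi_jX^{j-1}$, and $\varepsilon$ factors through $X^{n-1}$.

Let $x,x':T_p\to X$ be homotopic relative to $\Sigma_p$. To prove $\varepsilon x=\varepsilon x'$, it suffices to treat $p=(1,\dots,1)$. Restrict $x$ and $x'$ to $S*\Delta^1$, where $S$ is the join of $n-1$ copies of $\langle1\rangle$.

Consider the map $S*\partial\Delta^2\to X$ given by $x$ on the edge $01$, by $x'$ on $02$, and by a degeneracy on $12$. It is homotopic to the map with $x$ in place of $x'$, which extends to $S*\Delta^2$. So it extends as well. The resulting 2-simplex in a line of $X^{n-1}$ gives $\varepsilon x=\varepsilon x'$.

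Thus $QX=\Pi X^0$, which is the functor of [BP].

**A natural weak equivalence $QdG\to G$.** Suppose $X=dG$ is Kan. It is an $n$-type by Lemma 8. Write $T_p=\Delta^N$, with block inclusions $\iota_i:[p_i]\to[N]$. The maps
$$(\iota_1,\dots,\iota_n)^*:X^0_p=G_{N,\dots,N}\to G_p$$
induce a natural map $QdG\to G$.

The composite $EX\to dQX\to X$ is homotopic to $\pi=(\iota_1,\dots,\iota_1)^*$. Explicitly, send $x\in(EX)_m$ and a monotone map $e:[m]\to[1]$ to $(a_1,\dots,a_n)^*x$, where
$$a_i(k)=\begin{cases}\iota_1(k)&\text{if }e(k)=0,\\ \iota_i(k)&\text{if }e(k)=1.\end{cases}$$
The maps $a_i$ are monotone, and the formula commutes with simplicial operators. By two-out-of-three, $QdG\to G$ is a weak equivalence.

The natural zigzag $X\leftarrow EX\to dQX$ also shows that $Q$ preserves weak equivalences. This proves Theorem B. ∎

## 8. Proof of Theorem C

Now let $n=2$. Let $\mathbf{sSet}_{\le2}$ be the left Bousfield localization of $\mathbf{sSet}$ at $\partial\Delta^4\to\Delta^4$. It is left proper and combinatorial. Its weak equivalences are the 2-equivalences, and its fibrant objects are the Kan complexes that are 2-types [H].

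**Lemma 9.** *If $Y$ is a bisimplicial set such that $Y_{*,0}$ and $Y_{0,*}$ are 1-types, then $Y\to\Pi Y$ is a 2-equivalence.*

*Proof.* A bisimplicial map that is $(k-q)$-connected in each level $q$ has $k$-connected diagonal [ER, Lemma 2.4]. The map $Y_{*,q}\to(\Pi_1Y)_{*,q}$ is 2-connected for every $q$, and is a weak equivalence for $q=0$. So $dY\to d\Pi_1Y$ is 3-connected, and hence a 2-equivalence.

The hypothesis is inherited by $\Pi_1Y$: the line $(\Pi_1Y)_{*,0}$ is a groupoid, and $(\Pi_1Y)_{0,*}=Y_{0,*}$. The same reasoning applies to $\Pi_2$. Iterate and pass to the colimit. ∎

**Lemma 10.** *For a monomorphism $X\to X'$ of simplicial sets and any map $LX\to G$ in $\mathcal G_2$, the map*
$$dG\cup_XX'\to d(G\sqcup_{LX}LX')$$
*is a 2-equivalence. In particular, every unit $X'\to dLX'$ is a 2-equivalence.*

*Proof.* Put $Y=G\cup_{d_!X}d_!X'$. Then $\Pi Y=G\sqcup_{LX}LX'$. By the gluing lemma, $dG\cup_XX'\to dY$ is a weak equivalence.

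The projections $\Delta^m\times(\Delta^m)_0\to(\Delta^m)_0$ induce a natural map from $(d_!X)_{*,0}$ to the discrete set $X_0$. It is a weak equivalence by cell induction. So $Y_{*,0}$ is weakly equivalent to $G_{*,0}\amalg(X'_0\setminus X_0)$, which is a 1-type. The same holds for $Y_{0,*}$. Apply Lemma 9.

For the last assertion, take $X$ and $G$ empty. ∎

We use the following form of Smith's theorem [Lu, §A.2.6]. A class $\mathcal W$ of maps in a locally presentable category is *perfect* if it contains the isomorphisms, satisfies two-out-of-three, is closed under filtered colimits, and is generated by a set under filtered colimits. Perfect classes pull back along functors between locally presentable categories that preserve filtered colimits. Suppose that $\mathcal W$ is perfect and that a set $\mathcal I$ of maps satisfies:

1. for $A\to B$ in $\mathcal I$, any $A\to G$, and any $G\to H$ in $\mathcal W$, the map $G\sqcup_AB\to H\sqcup_AB$ is in $\mathcal W$;
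2. maps with the right lifting property against $\mathcal I$ are in $\mathcal W$.

Then $\mathcal W$ and $\mathcal I$ are the weak equivalences and generating cofibrations of a left proper combinatorial model structure.

Take $\mathcal W$ to be the 2-equivalences in $\mathcal G_2$, and $\mathcal I=\{L\partial\Delta^m\to L\Delta^m\}$. The 2-equivalences of simplicial sets form a perfect class, since they are the weak equivalences of a combinatorial model category and are closed under filtered colimits. Hence $\mathcal W$ is perfect. Condition 1 follows from Lemma 10 and left properness of $\mathbf{sSet}_{\le2}$. Condition 2 holds because $d$ sends such maps to trivial fibrations. So the model structure exists.

The functor $L$ preserves cofibrations. It preserves 2-equivalences because the unit is a 2-equivalence. Since $d$ preserves and reflects 2-equivalences, $L\dashv d$ is a Quillen equivalence.

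It remains to identify the fibrant objects. If $G$ is fibrant, then $dG$ is Kan.

Conversely, suppose $dG$ is Kan. Choose a trivial cofibration $j:G\to H$ with $H$ fibrant, and a path object $H\to H^{I}\to H\times H$. Put $P=G\times_HH^{I}$. The projection $P\to G$ is a trivial fibration. It has a section $s$ with $ts=j$, where $t:P\to H$ is the other endpoint.

The map $P\to G\times H$ is a fibration and $dG$ is Kan, so $dt$ is a Kan fibration. It is also a 2-equivalence. Both $dP$ and $dH$ are Kan, and hence are 2-types by Lemma 8. Thus $dt$ is a trivial Kan fibration, and $t$ has the right lifting property against all cofibrations.

There is therefore a map $\ell:H\to P$ with $\ell j=s$. Composing it with $P\to G$ exhibits $G$ as a retract of $H$. So $G$ is fibrant. ∎

## References

- [AN] N. Andruskiewitsch, S. Natale, *The structure of double groupoids*, J. Pure Appl. Algebra 213 (2009).
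- [BM] J. A. Barmak, E. G. Minian, *Strong homotopy types, nerves and collapses*, Discrete Comput. Geom. 47 (2012).
- [BP] D. Blanc, S. Paoli, *Segal-type algebraic models of n-types*, Algebr. Geom. Topol. 14 (2014), 3419–3491.
- [BS] M. Brun, L. M. Salbu, *The rectangle complex of a relation*, arXiv:2207.02018.
- [C] A. M. Cegarra, *Fibrations of double groupoids, I and II*, Cah. Topol. Géom. Différ. Catég. 66 (2025).
- [CHR] A. M. Cegarra, B. A. Heredia, J. Remedios, *Double groupoids and homotopy 2-types*, arXiv:1003.3820.
- [D] C. H. Dowker, *Homology groups of relations*, Ann. of Math. 56 (1952).
- [ER] J. Ebert, O. Randal-Williams, *Semisimplicial spaces*, Algebr. Geom. Topol. 19 (2019).
- [FP] T. M. Fiore, S. Paoli, *A Thomason model structure on the category of small n-fold categories*, Algebr. Geom. Topol. 10 (2010), 1933–2008.
- [GJ] P. G. Goerss, J. F. Jardine, *Simplicial Homotopy Theory*, Birkhäuser, 1999.
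- [H] P. S. Hirschhorn, *Model Categories and Their Localizations*, AMS, 2003.
- [Lu] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.
- [MSV] L. Moser, M. Sarazola, P. Verdugo, *Double categorical equivalences*, arXiv:2509.23181.
- [P] S. Paoli, *Simplicial Methods for Higher Categories*, Springer, 2019.
- [T] R. W. Thomason, *Cat as a closed model category*, Cah. Topol. Géom. Différ. 21 (1980).
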